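\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\def\R{\mathbb R}\def\P{\mathcal P}\def\F{\mathcal F}\def\S{\mathcal S}
\def\E{\mathcal E}\def\J{\mathcal J}\def\K{\mathcal K}\def\D{\mathcal D}
\def\H{\mathcal H}\def\init{\overline}\def\eps{\varepsilon}

\title{Large deviations and Wasserstein gradient flows at finite free energy: a zigzag approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the large-deviation rate functional of independent diffusing particles with the
Jordan--Kinderlehrer--Otto functional, and prove that their difference vanishes with the time step
for every pair of measures with finite second moment and finite free energy, in every dimension.
The potential may be semiconvex, or bounded and little H\"older continuous of order $1/2$.
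This settles a conjecture of Peletier, Renger and Veneroni, with the necessary correction of its
topology, and makes their results on drift and decay unconditional. The order $1/2$ is optimal.
On the line, among bounded potentials that are constant near $\pm\infty$, we characterise those for
which the expansion holds.
\end{abstract}

\section{Introduction}

\subsection{Two functionals for one equation}

The Fokker--Planck equation
\begin{equation}\label{eq:FP}
\partial_tu=\Delta u+\operatorname{div}(u\nabla\Psi)\qquad\text{in }\R^d\times(0,\infty)
\end{equation}
comes with two natural functionals that compare a state $\init\rho$ with a state $\rho$ a time $h$
later. The first is macroscopic. Let $\F=\S+\E$ be the free energy, where
$\S(\rho)=\int\rho\log\rho$ and $\E(\rho)=\int\Psi\,d\rho$, and let $W_2$ be the Wasserstein
distance. Jordan, Kinderlehrer and Otto~\cite{JKO} obtain solutions of~\eqref{eq:FP} by repeatedly
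minimising
\[
\K^h(\rho|\init\rho):=\tfrac12\F(\rho)-\tfrac12\F(\init\rho)+\frac1{4h}W_2^2(\init\rho,\rho).
\]
The second is microscopic. If many independent particles start with empirical distribution
$\init\rho$ and move with the transition kernel $\eta^h_x$ of~\eqref{eq:FP}, then their empirical
distribution at time $h$ has the large-deviation rate functional
\[
\J^h(\rho|\init\rho):=\inf_{q\in\Gamma(\init\rho,\rho)}\H(q|\init\rho\,\eta^h).
\]
Here $\H$ is the relative entropy, $\Gamma(\init\rho,\rho)$ is the set of couplings, and
$\init\rho\,\eta^h=\init\rho(dx)\eta^h_x(dy)$. Both functionals are of order $1/h$. We study their
difference
\[
\D^h(\rho|\init\rho):=\J^h(\rho|\init\rho)-\K^h(\rho|\init\rho).
\]

\subsection{From large deviations to Wasserstein gradient flow}

Adams, Dirr, Peletier and Zimmer~\cite{ADPZ} discovered that
\begin{equation}\label{eq:conj}
\J^h(\,\cdot\,|\init\rho)-\frac1{4h}W_2^2(\init\rho,\,\cdot\,)\ \xrightarrow[h\to0]{}\
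\tfrac12\F(\cdot)-\tfrac12\F(\init\rho)
\end{equation}
in the sense of $\Gamma$-convergence, for $\Psi=0$ and nearly uniform densities on an interval.
Peletier, Renger and Veneroni~\cite[Conj.~3]{PRV} conjectured that for $\Psi=0$ this holds, as Mosco
convergence, in every dimension and for every $\init\rho$ with finite entropy and finite second
moment. Assuming the conjecture, they extended it to $\Psi\in C_b^2$ and to particles that
decay~\cite[Th.~9 and~11]{PRV}.

Duong, Laschos and Renger~\cite{DLR} proved the lower bound in all dimensions, and an upper bound on
the line. Their erratum shows that the lower bound can fail in the narrow topology, which is the one
named in the conjecture; see the discussion in~\cite{EMR}. The closest result to ours is that of
Erbar, Maas and Renger~\cite{EMR}. They prove $\Gamma$-convergence in the Wasserstein topology in
every dimension, for semiconvex $\Psi\in C^2$ and for $\init\rho$ of finite \emph{Fisher information}.
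They obtain pointwise convergence when $\rho$ also has finite Fisher information.

The same expansion has been studied in entropic optimal transport. Pal~\cite{Pal} and Nenna, Pass,
Pegon and Tocquec~\cite{NPPT} treat other costs, under regularity assumptions on the Kantorovich
potentials. Conforti and Tamanini~\cite{CT} and Monsaingeon, Tamanini and Vorotnikov~\cite{MTV} find
the next term when the Fisher information is integrable along the Wasserstein geodesic. For $\Psi=0$,
finite entropy and finite moments of order $2+\delta$, it is known that $\D^h=O(1)$~\cite{EN,MS}.
We know of no earlier proof that $\D^h\to0$ under finite free energy and second moments alone, and
of no earlier result on~\eqref{eq:conj} for rough potentials.

\subsection{Overview of this work}

We consider three classes of potentials.
\begin{itemize}
\item[(A)] $\Psi:\R^d\to\R$, and $\Psi+\frac\kappa2|\cdot|^2$ is convex for some $\kappa>0$.
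\item[(B)] $\Psi$ is bounded, and $\sup_z|\Psi(z+\zeta)-\Psi(z)|=o(|\zeta|^{1/2})$ as $\zeta\to0$.
\item[(C)] $d=1$, $\Psi$ is bounded and Borel, and
$\int_\R|\Psi(z+\zeta)-\Psi(z)|^2\,dz=o(|\zeta|)$ as $\zeta\to0$.
\end{itemize}
Class (A) contains the potentials of~\cite{EMR}, and class (B) those of~\cite{PRV}. In (B) and (C)
the drift $-\nabla\Psi$ is in general only a distribution.

Our first main result, Theorem~\ref{th:main}, states that in all three cases $0\le\D^h\to0$ for every
pair of measures in $\P_2(\R^d)$ with finite free energy. No recovery sequence has to be constructed,
and the $\Gamma$-limit can be read off in any metrisable topology (Corollary~\ref{co:mosco}).
Our second main result, Theorem~\ref{th:sharp}, shows that on the line the local version of (C) is
\emph{necessary} for~\eqref{eq:conj}. In particular, \eqref{eq:conj} fails for some $C^{1/2}$
potentials. Theorem~\ref{th:decay} includes decay and linear reactions.

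For the upper bound we cut the geodesic from $\init\rho$ to $\rho$ into $N$ pieces. On the odd pieces
we let the particles diffuse forward in time, and on the even pieces backward in time. A forward
piece costs its kinetic energy. By reversibility, a backward piece costs its kinetic energy plus the
increment of the free energy. Only every other increment is paid, and this produces the factor $1/2$
in $\K^h$. The idea of regularising a geodesic with the diffusion itself is due to~\cite{EMR}, and a
single tooth of our zigzag is a static analogue of the hat-shaped perturbation in~\cite{MTV}.

Section~\ref{sec:back} collects the tools. Section~\ref{sec:drift} treats diffusion with drift,
Section~\ref{sec:decay} adds decay, and Section~\ref{sec:disc} discusses what remains open.
The Appendix contains an estimate on Gaussian averages.

\section{Background}\label{sec:back}

Throughout, $\Psi$ either satisfies (A) or is bounded and Borel. We write $m$ both for $e^{-\Psi}$
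and for the measure $e^{-\Psi}dx$, and $\theta^t(z):=(4\pi t)^{-d/2}e^{-|z|^2/4t}$. Absolutely
continuous measures are identified with their densities.

\subsection{Free energy and Wasserstein distance}

For large $c$ the measure $e^{-c|x|^2}m$ is finite. Hence $\F=\H(\cdot|m)$ is well defined on
$\P_2:=\P_2(\R^d)$ with values in $(-\infty,\infty]$. It is convex and $W_2$-lower semicontinuous.
We set $\P_2^\F:=\{\rho\in\P_2:\F(\rho)<\infty\}$; on this set $\S$ and $\E$ are both finite.

Let $q_*$ be an optimal plan between $\init\rho,\rho\in\P_2^\F$, and let $\mu_s$ be the law of
$(1-s)x+sy$ under $q_*$. The function $s\mapsto\S(\mu_s)$ is convex, and under (A) so is
$s\mapsto\F(\mu_s)+\frac\kappa2s^2W_2^2(\init\rho,\rho)$~\cite[Sec.~9.3]{AGS}. In particular
$\mu_s\in\P_2^\F$. Being finite and lower semicontinuous, these convex functions are absolutely
continuous on $[0,1]$.

For Lipschitz $\phi$, the Hopf--Lax function $Q_s\phi(z):=\inf_x\{\phi(x)+|z-x|^2/2s\}$ is Lipschitz
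in $(s,z)$ and solves $\partial_sQ_s\phi+\frac12|\nabla Q_s\phi|^2=0$ almost everywhere.
Kantorovich duality~\cite{Villani} gives
\begin{equation}\label{eq:dual}
\tfrac12W_2^2(\init\rho,\rho)=\sup\Bigl\{\int Q_1\phi\,d\rho-\int\phi\,d\init\rho:\
\phi\text{ bounded and Lipschitz}\Bigr\}.
\end{equation}

\subsection{Large deviations}

Let $P_t$ be the symmetric Markov semigroup on $L^2(m)$ associated with the Dirichlet form
$\int|\nabla f|^2dm$ on $H^1(m)$. It is conservative, since $m(B_R)\le Ce^{CR^2}$, and by local
parabolic regularity its kernel with respect to $m$ is jointly continuous for $t>0$~\cite{Sturm}.
We define $\eta^t_x$ by $P_tf(x)=\int f\,d\eta^t_x$. For $\Psi\in C^2$ this is the fundamental
solution of~\eqref{eq:FP}. In all cases $x\mapsto\eta^h_x$ is narrowly continuous, so $\J^h$ is the
rate functional of the particle system by~\cite[Cor.~18]{PRV}.

We use three standard properties of $\J^h$. The first is
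\begin{equation}\label{eq:triangle}
\J^{s+t}(\rho_2|\rho_0)\le\J^s(\rho_1|\rho_0)+\J^t(\rho_2|\rho_1).
\end{equation}
To see this, glue two couplings into a Markov chain, use the chain rule for $\H$, and forget the
middle variable. Secondly, let $X$ be a random point with law $\mu$, and let $\nu$ be a random
probability measure on the same probability space. Joint convexity of $\H$, applied to the coupling
$\mathbb E[\delta_X\otimes\nu]$, gives
\begin{equation}\label{eq:mix}
\J^t(\mathbb E\nu|\mu)\le\mathbb E\,\H(\nu|\eta^t_X).
\end{equation}
Thirdly, put $R^t:=m\,\eta^t$. For $\mu,\nu\in\P_2$ and $q\in\Gamma(\mu,\nu)$ the chain rule reads
$\H(q|R^t)=\F(\mu)+\H(q|\mu\,\eta^t)$. Since $R^t$ is symmetric,
\begin{equation}\label{eq:rev}
\J^t(\nu|\mu)+\F(\mu)=\inf_{q\in\Gamma(\mu,\nu)}\H(q|R^t)=\J^t(\mu|\nu)+\F(\nu).
\end{equation}
In particular, if $\F(\mu)$ and $\J^t(\nu|\mu)$ are finite, then so is $\F(\nu)$.

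We also use the Donsker--Varadhan formula
$\H(\nu|\eta)=\sup_{\varphi\in C_c^\infty}\{\int\varphi\,d\nu-\log\int e^\varphi d\eta\}$ for
probability measures on $\R^d$. Under (A), the log-Harnack inequality
$P_t\log g(y)\le\log P_tg(x)+\kappa|x-y|^2/(2-2e^{-2\kappa t})$ holds; see Wang~\cite{Wang}, and
\cite{AGS15} for non-smooth $\Psi$. Together these give
\begin{equation}\label{eq:harnack}
\H(\eta^t_y|\eta^t_x)\le\Bigl(\frac1{4t}+\frac\kappa2\Bigr)|x-y|^2.
\end{equation}
For $\Psi=0$ this is simply the relative entropy of two Gaussians, with $\kappa=0$. Under (A) the
curve $t\mapsto\int\eta^t_x\,\mu(dx)$ is the Wasserstein gradient flow of $\F$, and so it tends to
$\mu\in\P_2$ in $W_2$ as $t\to0$~\cite[Sec.~11.2]{AGS}.

\subsection{Mosco convergence}

As in~\cite{PRV}, functionals $G^h$ \emph{Mosco-converge} to $G$ if two conditions hold. First,
$\liminf G^h(\rho^h)\ge G(\rho)$ whenever $\rho^h\to\rho$ in a given weak topology. Second, each
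$\rho$ has a recovery sequence $\rho^h\to\rho$ in a given strong topology, with
$\limsup G^h(\rho^h)\le G(\rho)$. When the two topologies agree this is $\Gamma$-convergence.
Our recovery sequences are constant, so the strong topology may be chosen freely, and we name only
the weak one.

\section{Diffusion with drift}\label{sec:drift}

\subsection{From large deviations to Wasserstein gradient flow}

\begin{theo}\label{th:main}
Let $\Psi$ satisfy (A), (B) or (C). Then for all $\init\rho,\rho\in\P_2^\F$,
\[
\D^h(\rho|\init\rho)\ge0\quad\text{for all }h>0,\qquad\text{and}\qquad
\lim_{h\to0}\D^h(\rho|\init\rho)=0.
\]
\end{theo}

Nothing more can be dropped from the assumptions on the entropies. If $\F(\init\rho)=\infty$, then
$\K^h$ is not defined. If $\F(\init\rho)<\infty=\F(\rho)$, then $\J^h=\K^h=\infty$ by~\eqref{eq:rev}.

\begin{coro}\label{co:mosco}
Let $\Psi$ satisfy (A), (B) or (C), and let $\init\rho\in\P_2^\F$. In any metrisable topology on
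$\P_2$, the left-hand side of~\eqref{eq:conj} $\Gamma$-converges to
$\frac12\F_*-\frac12\F(\init\rho)$, where $\F_*$ is the lower semicontinuous envelope of $\F$.
In particular:
\begin{enumerate}
\item \eqref{eq:conj} holds as Mosco convergence for the Wasserstein topology.
\item If $m(\R^d)<\infty$, it also holds for the narrow topology.
\item If $m(\R^d)=\infty$, the narrow $\Gamma$-limit is identically $-\infty$. For bounded $\Psi$ the
lower bound still holds along narrowly convergent sequences with bounded second moments.
\end{enumerate}
\end{coro}

\begin{proof}
Call the two sides of~\eqref{eq:conj} $G^h$ and $G$. By Theorem~\ref{th:main}, $G^h\ge G$ and
$G^h\to G$ pointwise. So the lower and upper $\Gamma$-limits both lie between $G_*$ and $G$. They are
lower semicontinuous, hence equal to $G_*$. This proves the first assertion. In cases 1 and 2 we
have $\F_*=\F$, and constant sequences are recovery sequences.

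If $m(\R^d)=\infty$, choose balls $B_k$ with $m(B_k)\ge e^{k^2}$. For $\rho\in\P_2^\F$, the measures
$\rho_k:=(1-\frac1k)\rho+\frac1k\,m|_{B_k}/m(B_k)$ converge narrowly to $\rho$, and
$\F(\rho_k)\le(1-\frac1k)\F(\rho)-k$. Since $\P_2^\F$ is narrowly dense, $\F_*\equiv-\infty$.
The last statement follows from $\F(\rho)=\H(\rho|e^{-|x|}m)-\int|x|\,d\rho$, in which $e^{-|x|}m$ is
a finite measure.
\end{proof}

For $\Psi=0$ this proves the conjecture of~\cite{PRV} with the lower bound taken in the Wasserstein
topology. Item 3 recovers the observation, made in the erratum to~\cite{DLR}, that the narrow
topology is too weak. The next result shows that half a derivative of $\Psi$ is really needed.

\begin{theo}\label{th:sharp}
Let $d=1$ and let $\Psi$ be bounded and Borel. If~\eqref{eq:conj} holds as $\Gamma$-convergence in
the Wasserstein topology for every $\init\rho\in\P_2^\F$, then
\begin{equation}\label{eq:besov}
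\int_{-L}^L|\Psi(z+h)-\Psi(z)|^2\,dz=o(h)\quad\text{as }h\downarrow0,\qquad\text{for every }L>0.
\end{equation}
If in addition to being bounded and Borel $\Psi$ is constant near $-\infty$ and near $+\infty$, the
following are equivalent:
\begin{enumerate}
\item $\Psi$ satisfies (C);
\item $\D^h(\rho|\init\rho)\to0$ for all $\init\rho,\rho\in\P_2^\F$;
\item \eqref{eq:conj} holds as Mosco convergence for the Wasserstein topology, for every
$\init\rho\in\P_2^\F$.
\end{enumerate}
\end{theo}

A step function violates~\eqref{eq:besov}. So does the Weierstrass function
$\psi(z)=\sum_{j\ge0}2^{-j/2}\cos(2^jz)$, which belongs to $C^{1/2}$: for $0<h\le1$,
\[
\int_{-\pi}^\pi|\psi(z+h)-\psi(z)|^2dz=4\pi\sum_j2^{-j}\sin^2(2^{j-1}h)\ge ch.
\]
It follows that in Theorem~\ref{th:main} the `$o$' in (B) cannot be replaced by `$O$', in any
dimension. Indeed, take $\Psi(x)=\psi(x_1)$, and multiply both one-dimensional measures by the same
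Gaussian in the other variables. This leaves $\K^h$ unchanged. It does not decrease $\J^h$, as one
sees by projecting on the first coordinate.

\subsection{Proof of Theorem~\ref{th:main}: the lower bound}

For smooth potentials the inequality $\D^h\ge0$ is known~\cite{DLR,EMR}. We derive it from the
weighted $L^2$ estimate of Davies and Gaffney~\cite{Davies}. This needs no regularity of $\Psi$, and
it will also be the basis of Theorem~\ref{th:sharp}.

\begin{lem}\label{le:DG}
Let $\xi$ be bounded and Lipschitz on $[0,h]\times\R^d$, and suppose that for almost every $t$
\begin{equation}\label{eq:sub}
\int(\partial_t\xi+|\nabla\xi|^2)\,k^2\,dm\le\int|\nabla k|^2\,dm\qquad\text{for all }k\in H^1(m).
\end{equation}
Then for all $\init\rho,\rho\in\P_2^\F$,
\[
\J^h(\rho|\init\rho)\ge\tfrac12\F(\rho)-\tfrac12\F(\init\rho)+\int\xi_h\,d\rho-\int\xi_0\,d\init\rho.
\]
\end{lem}

\begin{proof}
Let $f:=\sqrt{d\init\rho/dm}$, $g:=\sqrt{d\rho/dm}$ and $k_t:=e^{\xi_t}P_t(e^{-\xi_0}f)$. For almost
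every $t$,
\[
\frac12\frac d{dt}\int k_t^2\,dm
=\int\bigl[(\partial_t\xi+|\nabla\xi|^2)k_t^2-|\nabla k_t|^2\bigr]dm\le0.
\]
Therefore the measure $q':=f(x)e^{-\xi_0(x)}g(y)e^{\xi_h(y)}R^h(dx\,dy)$ has mass
$\int gk_h\,dm\le1$. For $q\in\Gamma(\init\rho,\rho)$ it follows that
\[
0\le\H(q|q')=\H(q|R^h)-\tfrac12\F(\init\rho)-\tfrac12\F(\rho)+\int\xi_0\,d\init\rho-\int\xi_h\,d\rho,
\]
and we conclude with~\eqref{eq:rev}.
\end{proof}

For bounded Lipschitz $\phi$, the function $\xi_t=\frac1{2h}Q_{t/h}\phi$ satisfies
$\partial_t\xi+|\nabla\xi|^2=0$. Lemma~\ref{le:DG} and~\eqref{eq:dual} give $\D^h\ge0$.

\subsection{Proof of Theorem~\ref{th:main}: the zigzag, and case (A)}

Fix an even number $N$ and put $\tau:=h/N$. Let $(X,Y)$ have law $q_*$, and let
$Z_k:=X+\frac kN(Y-X)$, with law $\mu^k:=\mu_{k/N}$. For each odd $k$ we shall choose a random
probability measure $\nu^{k,\tau}$, depending on $(X,Y)$, such that
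\begin{equation}\label{eq:nuconv}
\mathbb E\nu^{k,\tau}\to\mu^k\quad\text{in }W_2\text{ as }\tau\to0.
\end{equation}
We abbreviate
\[
e_k^\pm(\tau):=\mathbb E\Bigl[\H\bigl(\nu^{k,\tau}\big|\eta^\tau_{Z_{k\pm1}}\bigr)
-\frac{|Z_k-Z_{k\pm1}|^2}{4\tau}\Bigr].
\]

\begin{lem}\label{le:zigzag}
If~\eqref{eq:nuconv} holds and $\limsup_{\tau\to0}e_k^\pm(\tau)\le a_k^\pm<\infty$ for all odd $k$,
then
\[
\limsup_{h\to0}\Bigl[\J^h(\rho|\init\rho)-\frac1{4h}W_2^2(\init\rho,\rho)\Bigr]
\le\sum_{k\text{ odd}}\bigl[a_k^-+a_k^++\F(\mu^{k+1})-\F(\mu^k)\bigr].
\]
\end{lem}

\begin{proof}
Write $\bar\nu^k:=\mathbb E\nu^{k,\tau}$. By~\eqref{eq:mix},
\[
\J^\tau(\bar\nu^k|\mu^{k\pm1})\le\frac{W_2^2(\init\rho,\rho)}{4Nh}+e_k^\pm(\tau).
\]
For small $\tau$ this is finite, and so is $\F(\bar\nu^k)$. Apply~\eqref{eq:triangle} along the chain
$\mu^0,\bar\nu^1,\mu^2,\bar\nu^3,\dots,\mu^N$, and reverse every second step with~\eqref{eq:rev}:
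\begin{align*}
\J^h(\rho|\init\rho)&\le\sum_{k\text{ odd}}\bigl[\J^\tau(\bar\nu^k|\mu^{k-1})
+\J^\tau(\bar\nu^k|\mu^{k+1})+\F(\mu^{k+1})-\F(\bar\nu^k)\bigr]\\
&\le\frac{W_2^2(\init\rho,\rho)}{4h}
+\sum_{k\text{ odd}}\bigl[e_k^-(\tau)+e_k^+(\tau)+\F(\mu^{k+1})-\F(\bar\nu^k)\bigr].
\end{align*}
Now let $h\to0$, using~\eqref{eq:nuconv} and the lower semicontinuity of $\F$.
\end{proof}

The indicator function of $\bigcup_{k\text{ odd}}[\frac kN,\frac{k+1}N]$ converges weakly-$*$ to
$\frac12$ in $L^\infty(0,1)$. So for every absolutely continuous function $f$ on $[0,1]$,
\begin{equation}\label{eq:half}
\sum_{k\text{ odd}}\bigl[f(\tfrac{k+1}N)-f(\tfrac kN)\bigr]\xrightarrow[N\to\infty]{}
\tfrac12f(1)-\tfrac12f(0).
\end{equation}

In case (A), take $\nu^{k,\tau}:=\eta^\tau_{Z_k}$. Then~\eqref{eq:nuconv} holds, and
by~\eqref{eq:harnack} we may take $a_k^\pm=\kappa W_2^2(\init\rho,\rho)/2N^2$. The sum of these $N$
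numbers vanishes as $N\to\infty$. Lemma~\ref{le:zigzag} and~\eqref{eq:half}, with $f(s)=\F(\mu_s)$,
give $\limsup_{h\to0}\D^h(\rho|\init\rho)\le0$. This proves Theorem~\ref{th:main} in case (A), and in
particular for $\Psi=0$.

\subsection{Proof of Theorem~\ref{th:main}: cases (B) and (C)}

We need a substitute for~\eqref{eq:harnack}. A Gaussian moving from $x$ to $y$ is not a usable trial
curve, since it may have infinite Fisher information relative to $m$. We therefore adapt it to $m$
on a small scale $\sqrt r$. For distinct $x$ and $y$ this scale is about $\tau/|y-x|$, below which
diffusion is faster than transport.

In this subsection $\Psi$ is bounded, and $C$ denotes constants depending only on $d$ and
$\sup|\Psi|$. For $r>0$ define
\[
M_r:=\theta^r*m,\qquad K_{r,z}(dw):=\frac{\theta^r(w-z)\,m(dw)}{M_r(z)},\qquad
\langle\phi\rangle_r(z):=\int\phi\,dK_{r,z},
\]
and measure the local oscillation of $\Psi$ by
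\[
\omega_r(z)^2:=\int|\Psi(w)-\Psi(z)|^2\,\theta^r(w-z)\,dw\le C.
\]
We prove in the Appendix that, pointwise in $z$,
\begin{gather}
|\log M_r+\Psi|+\sqrt r\,|\nabla\log M_r|\le C\omega_r,\label{eq:M}\\
\bigl|\nabla\langle\phi\rangle_r-\langle\nabla\phi\rangle_r\bigr|
\le C\omega_r\,\langle|\nabla\phi|^2\rangle_r^{1/2}.\label{eq:comm}
\end{gather}
Here $\phi$ may be any sum of an $H^1$-function and a linear function.

Given $x,y\in\R^d$ and $\tau>0$, put
\[
V:=\frac{y-x}\tau,\qquad r_*:=\frac{\tau^2}{|y-x|^2+2\tau},\qquad r(t):=\min\{t/2,r_*\}.
\]
Note that $2r_*\le\tau$ and $r_*|V|^2\le1$. For $0<t\le\tau$ define
\begin{gather*}
\gamma_t(z):=\theta^{t-r(t)}(z-x-tV),\qquad\nu_t:=\int K_{r(t),z}\,\gamma_t(z)\,dz,\\
\Omega(t)^2:=\int\omega_{r(t)}(z)^2\,\theta^{2t}(z-x-tV)\,dz.
\end{gather*}
The final measure $\nu_\tau$ depends only on $\tau$, $y$ and $|y-x|$. Moreover
$\nu_t\le C\theta^t(\cdot-x-tV)$.

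\begin{lem}\label{le:one}
If $x$ is a Lebesgue point of $\Psi$, then
\[
\H(\nu_\tau|\eta^\tau_x)\le\frac{|y-x|^2}{4\tau}+\tfrac12\Psi(y)-\tfrac12\Psi(x)
+C(\eps_1+\eps_2+\eps_3+\eps_4),
\]
where
\begin{align*}
\eps_1&:=\omega_\tau(y)+\Omega(\tau),&\eps_2&:=\int_0^{2r_*}\Omega(t)\,\frac{dt}t,\\
\eps_3&:=\frac1{r_*}\int_{2r_*}^\tau\Omega(t)^2\,dt,&
\eps_4&:=\Bigl|\int_{2r_*}^\tau\!\int\nabla\gamma_t\cdot\nabla\log M_{r_*}\,dz\,dt\Bigr|.
\end{align*}
\end{lem}

\begin{proof}
We drop the arguments $t$ and $r=r(t)$ where possible. Since $r\le t/2\le t-r\le t$,
\begin{equation}\label{eq:gauss}
\gamma_t\bigl(1+t\,|\nabla\log\gamma_t|^2\bigr)\le C\,\theta^{2t}(\cdot-x-tV).
\end{equation}

\textbf{Step I: differentiation along the curve.}
Let $\varphi\in C_c^\infty(\R^d)$ and $u_t:=\log P_{\tau-t}e^\varphi$. The function
$e^{u_t}-1=P_{\tau-t}(e^\varphi-1)$ belongs to $C^1([0,\tau);L^2)\cap C([0,\tau];H^1)$, and $u$ is
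bounded. We have $\nu_t=f_t\,m$, where $f_t:=\theta^r*(\gamma_t/M_r)$ is smooth with Gaussian decay
and is piecewise $C^1$ in $t>0$. Testing the equation for $e^{u}$ with $fe^{-u}\in H^1$ gives, for
almost every $t$,
\begin{equation}\label{eq:ddt}
\frac d{dt}\int u_t\,d\nu_t=\Lambda_t(u_t)-\int|\nabla u_t|^2d\nu_t,\qquad
\Lambda_t(\phi):=\int(\phi\,\partial_tf+\nabla\phi\cdot\nabla f)\,dm.
\end{equation}
Both $M_r$ and $M_r\langle\phi\rangle_r$ solve the heat equation in $r$. Hence
\[
\partial_r\langle\phi\rangle=\Delta\langle\phi\rangle+2\nabla\log M\cdot\nabla\langle\phi\rangle,
\qquad\text{while}\qquad
\partial_t\gamma=-V\cdot\nabla\gamma+(1-\dot r)\Delta\gamma.
\]
With $\widehat V:=V-\nabla\log\gamma+2\dot r\,\nabla\log M$, the two parts of $\Lambda_t$ are
\begin{align*}
\int\phi\,\partial_tf\,dm&=\frac d{dt}\int\langle\phi\rangle\,\gamma
=\int\widehat V\cdot\nabla\langle\phi\rangle\,\gamma,\\
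\int\nabla\phi\cdot\nabla f\,dm&=\int\langle\nabla\phi\rangle\cdot\nabla\log(\gamma/M)\,\gamma.
\end{align*}
Therefore $\Lambda_t(\phi)=\int V\cdot\nabla\phi\,d\nu_t+\mathcal R_t(\phi)$, where
\[
\mathcal R_t(\phi):=\int\Bigl[\widehat V\cdot\bigl(\nabla\langle\phi\rangle-\langle\nabla\phi\rangle\bigr)
+(2\dot r-1)\,\nabla\log M\cdot\langle\nabla\phi\rangle\Bigr]\gamma.
\]
By \eqref{eq:M}, \eqref{eq:comm}, \eqref{eq:gauss} and $|V|\le r^{-1/2}$,
\[
|\mathcal R_t(\phi)|\le C\,\frac{\Omega(t)}{\sqrt r}\Bigl(\int|\nabla\phi|^2d\nu_t\Bigr)^{1/2}.
\]
Put $\ell(w):=V\cdot w$ and $\tilde u:=u-\frac12\ell$. Completing the square in~\eqref{eq:ddt}, we
find
\begin{equation}\label{eq:ineq}
\begin{split}
\frac d{dt}\int u_t\,d\nu_t
&=\frac{|V|^2}4+\tfrac12\mathcal R_t(\ell)+\mathcal R_t(\tilde u_t)-\int|\nabla\tilde u_t|^2d\nu_t\\
&\le\frac{|V|^2}4+\tfrac12\mathcal R_t(\ell)+C\,\frac{\Omega(t)^2}r.
\end{split}
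\end{equation}

\textbf{Step II: the linear term.}
The term $\mathcal R_t(\ell)$ is of first order in the oscillation of $\Psi$, but its main part is a
total derivative. The barycentre of $K_{r,z}$ is $z+2r\nabla\log M_r(z)$, and that of $\gamma_t$ is
$x+tV$. Thus
\[
\mathcal R_t(\ell)=\Lambda_t(\ell)-|V|^2
=\frac d{dt}\int2r\,V\cdot\nabla\log M\,\gamma-\int V\cdot\nabla\log M\,\gamma.
\]
On the other hand, $\partial_r\log M=\Delta\log M+|\nabla\log M|^2$ gives
\[
\frac d{dt}\int\log M\,\gamma
=\int\bigl[V\cdot\nabla\log M+\Delta\log M+\dot r\,|\nabla\log M|^2\bigr]\gamma.
\]
With $B(t):=\int(2r\,V\cdot\nabla\log M-\log M)\,\gamma$ we obtain
\begin{equation}\label{eq:lin}
\mathcal R_t(\ell)=\dot B(t)-\int\nabla\gamma\cdot\nabla\log M+\dot r\int|\nabla\log M|^2\gamma.
\end{equation}
By~\eqref{eq:M} and~\eqref{eq:gauss}, the last term is at most $C\Omega^2/r$, and
\begin{equation}\label{eq:lap}
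\Bigl|\int\nabla\gamma\cdot\nabla\log M\Bigr|\le\frac{C\,\Omega(t)}{\sqrt{t\,r}},\qquad
\Bigl|B(t)-\int\Psi\gamma_t\Bigr|\le C\,\Omega(t).
\end{equation}

\textbf{Step III: integration in time.}
Since $x$ is a Lebesgue point of the bounded function $\Psi$, we have $\Omega(t)\to0$ and
$B(t)\to\Psi(x)$ as $t\to0$. Since $u$ is bounded and continuous, $\int u_t\,d\nu_t\to u_0(x)$. At the
other end, $\gamma_\tau\le C\theta^\tau(\cdot-y)$ gives $|B(\tau)-\Psi(y)|\le C\eps_1$.

Insert~\eqref{eq:lin} in~\eqref{eq:ineq} and integrate over $(0,\tau)$. On $(0,2r_*)$ we have $r=t/2$
and $\Omega\le C$, so the error terms there contribute at most $C\eps_2$. On $(2r_*,\tau)$ they
contribute at most $C(\eps_3+\eps_4)$. This bounds
$\int\varphi\,d\nu_\tau-\log P_\tau e^\varphi(x)$ by the right-hand side of the lemma. Now take the
supremum over $\varphi$.
\end{proof}

We return to the zigzag. For odd $k$, let $\nu^{k,\tau}$ be the measure $\nu_\tau$ constructed with
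$y=Z_k$ and $x=Z_{k-1}$. Taking $x=Z_{k+1}$ gives \emph{the same} measure, because
$|Z_k-Z_{k-1}|=|Z_k-Z_{k+1}|$. The bound $\nu_\tau\le C\theta^\tau(\cdot-y)$ yields~\eqref{eq:nuconv}.
The laws $\mu^j$ are absolutely continuous, so $Z_{k\pm1}$ is almost surely a Lebesgue point. We claim
that, for $y=Z_k$ and $x=Z_{k\pm1}$,
\begin{equation}\label{eq:claim}
\mathbb E[\eps_1+\eps_2+\eps_3+\eps_4]\to0\qquad\text{as }\tau\to0.
\end{equation}

\emph{Case (B).} By dominated convergence,
$\delta:=\sup_{r\le\tau}r^{-1/4}\sup_z\omega_r(z)$ tends to $0$ with $\tau$. Since
$\Omega(t)\le\delta\,r(t)^{1/4}$, we have, using~\eqref{eq:lap} for $\eps_4$,
\[
\eps_1+\eps_2\le C\delta\tau^{1/4},\qquad\eps_3\le\delta^2\tau r_*^{-1/2},\qquad
\eps_4\le C\delta\,(\tau r_*^{-1/2})^{1/2}.
\]
As $\tau r_*^{-1/2}=(|y-x|^2+2\tau)^{1/2}$, the claim follows.

\emph{Case (C).} Now put $\delta:=\sup_{r\le\tau}r^{-1/4}\|\omega_r\|_{L^2(\R)}$. We have
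\[
\|\omega_r\|_2^2=\int\theta^r(\zeta)\,\|\Psi(\cdot+\zeta)-\Psi\|_2^2\,d\zeta,
\]
and $\|\Psi(\cdot+\zeta)-\Psi\|_2$ is subadditive in $\zeta$, so it grows at most linearly. Hence
again $\delta\to0$.

First, $\Omega(\tau)^2\le C\tau^{-1/2}\|\omega_{r_*}\|_2^2\le C\delta^2$. Also
$\mathbb E\,\omega_\tau(Z_k)\to0$, because $\omega_\tau$ is bounded and tends to zero in $L^2(\R)$.
Thus $\mathbb E\eps_1\to0$.

Next, the Green function of a one-dimensional Brownian motion with drift $V$ is bounded by $1/|V|$.
Therefore
\[
\sup_z\int_0^\tau\theta^{2t}(z-x-tV)\,dt\le C\min\{\sqrt\tau,|V|^{-1}\}\le C\sqrt{r_*}.
\]
This gives $\eps_3\le C\delta^2$. It also shows that $G:=\int_{2r_*}^\tau\gamma_t\,dt$ is bounded by
$C\sqrt{r_*}$. Multiplying the equation $-G''+VG'=\gamma_{2r_*}-\gamma_\tau$ by $G$, we find
$\|G'\|_2^2\le\sup G\le C\sqrt{r_*}$. By~\eqref{eq:M},
\[
\eps_4\le\|G'\|_2\,\|(\log M_{r_*})'\|_2\le Cr_*^{1/4}\cdot\delta\,r_*^{-1/4}=C\delta.
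\]

Finally, for $t\le2r_*$ we have $t|V|\le\sqrt{2t}$, and so $\Omega(t)\le C\chi_t(x)$ with
$\chi_t:=(\theta^{4t}*\omega_{t/2}^2)^{1/2}$. This function satisfies $\chi_t\le C$ and
$\|\chi_t\|_2\le C_\Psi t^{1/4}$ for $t\le1$. Let $\mu$ be the density of $Z_{k\pm1}$. Splitting at
the level $\mu=t^{-1/4}$ gives
\[
\int\chi_t\,\mu\le C\int_{\{\mu>t^{-1/4}\}}\mu+C_\Psi t^{1/8},\qquad\text{hence}\qquad
\int_0^1\Bigl(\int\chi_t\,\mu\Bigr)\frac{dt}t\le C\int\mu\log^+\!\mu+8C_\Psi.
\]
The right-hand side is finite since $\mu\in\P_2^\F$. Thus
$\mathbb E\eps_2\le C\int_0^\tau(\int\chi_t\mu)\,dt/t\to0$, which proves~\eqref{eq:claim}.

\medskip
In both cases Lemma~\ref{le:zigzag} now applies with
$a_k^\pm=\frac12\E(\mu^k)-\frac12\E(\mu^{k\pm1})$. The potential energies telescope, and the bound of
that lemma becomes
\[
\tfrac12\E(\rho)-\tfrac12\E(\init\rho)+\sum_{k\text{ odd}}\bigl[\S(\mu^{k+1})-\S(\mu^k)\bigr].
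\]
By~\eqref{eq:half} with $f(s)=\S(\mu_s)$, this tends to $\frac12\F(\rho)-\frac12\F(\init\rho)$ as
$N\to\infty$. The proof of Theorem~\ref{th:main} is complete.\qed

\subsection{Proof of Theorem~\ref{th:sharp}}

On the line, particles that cross an interval meet all the oscillations of $\Psi$ in it. The next
lemma estimates the price. Fix $L>0$ and set
\[
U_0:=[-L-3,-L-2],\qquad U:=[-L-1,L+1],\qquad U_1:=[L+2,L+5].
\]
Positive constants $c,C$ now depend only on $L$ and $\sup|\Psi|$.

\begin{lem}\label{le:price}
If $h<1/2$, and $\init\rho,\rho\in\P_2^\F$ are supported in $U_0$ and $U_1$ respectively, then
\[
\D^h(\rho|\init\rho)\ge\frac ch\int_{-L}^L|\Psi(z+h)-\Psi(z)|^2\,dz-h.
\]
\end{lem}

\begin{proof}
\textbf{Step I: a corrector.}
Consider the two partitions of $\R$ with endpoints $2h\mathbb Z$ and $h+2h\mathbb Z$. For almost
every $z$, the points $z$ and $z+h$ lie in a common interval of one of them. So for one of the two
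partitions, the intervals $I$ that meet $[-L,L]$ satisfy
\begin{equation}\label{eq:part}
\int_{-L}^L|\Psi(z+h)-\Psi(z)|^2dz\le8\sum_I\ \inf_{c_I\in\R}\int_I|\Psi-c_I|^2dz.
\end{equation}
These intervals are contained in $U$. On each of them put
\[
\hat m:=\frac{m}{m(I)},\qquad b:=\frac{m(I)}{2h\,m}-1,\qquad\sigma^2:=\int_Ib^2\,d\hat m.
\]
Then $|b|\le C$, $\int_Ib\,d\hat m=0$, and a direct computation gives
$\int_Ib\,dz=2h\sigma^2$. Since $\log(1+b)$ differs from $\Psi$ by a constant, we also have
$2h\sigma^2\ge c\inf_{c_I}\int_I|\Psi-c_I|^2dz$.

For a small $\eps>0$, define $a:=\eps(b-\sigma^2/2)$ on each $I$, and $a:=0$ elsewhere. Then
$|a|\le1/2$, and by~\eqref{eq:part}
\begin{equation}\label{eq:A}
1\ge A:=\int_\R a\,dz\ge c\,\eps\int_{-L}^L|\Psi(z+h)-\Psi(z)|^2dz.
\end{equation}
Moreover, for small $\eps$,
\[
\int_I(2a+a^2)\,d\hat m=-\eps\sigma^2+\eps^2\Bigl(\sigma^2+\frac{\sigma^4}4\Bigr)
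\le-\frac\eps2\sigma^2,\qquad\int_I|2a+a^2|\,d\hat m\le C\eps\sigma.
\]
For $k\in H^1(I)$, let $\bar k:=\int_Ik\,d\hat m$ and $\delta:=\sup_I|k-\bar k|$. Then
$\delta^2\le Ch^2\int_I|k'|^2d\hat m$, and
\[
\int_I(2a+a^2)k^2\,d\hat m\le-\tfrac\eps2\sigma^2\bar k^2+C\eps\sigma(2|\bar k|\delta+\delta^2)
\le C\eps\delta^2.
\]
Multiplying by $m(I)$ and summing over $I$, we obtain
\begin{equation}\label{eq:corr}
\int(2a+a^2)\,k^2\,dm\le C\eps h^2\int_U|k'|^2\,dm\qquad\text{for all }k\in H^1(U).
\end{equation}

\textbf{Step II: a Kantorovich potential.}
Let $T(z):=z+\int_{-\infty}^za$. This map is increasing and bi-Lipschitz. It is the identity to the
left of $U$, and the shift by $A$ to the right of $U$. The set
$\{(x,y+A):(x,y)\in\operatorname{supp}q_*\}$ is a monotone subset of the rectangle
$U_0\times(U_1+A)$. Complete it to a monotone curve from the lower left to the upper right corner,
and continue this curve by two half-lines of slope one. The result is the graph of the
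subdifferential of a convex function $\phi(x)+x^2/2$, where $\phi$ is Lipschitz. On this graph
$Q_1\phi(y)-\phi(x)=\frac12|y-x|^2$.

For $0<s<1$, each $z\in\R$ can be written uniquely as $(1-s)x+sy$ with $(x,y)$ on the graph, and then
$v_s(z):=\partial_zQ_s\phi(z)=y-x$. Thus $|v_s|\le C$, and by monotonicity $v_s$ is Lipschitz with
constant $1/\min\{s,1-s\}$. Suppose that some $z\in T(U)$ corresponds to a point $(x,y)$ of the
rectangle. Then $z-x\ge1$ and $y-z\ge1$, so $\min\{s,1-s\}\ge c$. If there is no such $z$, then all
of $T(U)$ corresponds to one of the half-lines, and $v_s$ is constant on $T(U)$. In either case
\[
p_t(z):=\frac1{2h}v_{t/h}(T(z))\qquad\text{satisfies}\qquad|p_t|+|p_t'|\le\frac Ch\quad\text{on }U.
\]

\textbf{Step III: a subsolution.}
Truncate the function $\frac1{2h}Q_{t/h}\phi(T(z))$ from above and below, at levels that it does not
reach for $z\in U_0\cup U\cup U_1$. Subtract $t$, and call the result $\xi_t(z)$. Then $\xi$ is
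bounded and Lipschitz, and almost everywhere
\[
\partial_t\xi+|\partial_z\xi|^2=p_t^2\,(2a+a^2)-1.
\]
Applying~\eqref{eq:corr} to $p_tk$, we find
\[
\int p_t^2(2a+a^2)k^2\,dm\le C\eps\int(|k'|^2+k^2)\,dm.
\]
Fix $\eps$ so small that also $C\eps\le1$ here. Then~\eqref{eq:sub} holds, and Lemma~\ref{le:DG}
gives
\[
\J^h(\rho|\init\rho)\ge\tfrac12\F(\rho)-\tfrac12\F(\init\rho)+\frac1{4h}\int(y-x+A)^2\,dq_*-h
\ge\K^h(\rho|\init\rho)+\frac A{2h}-h,
\]
because $y-x\ge1$ on the support of $q_*$. We conclude with~\eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $\init\rho$ be uniform on $U_0$ and $\rho$ uniform on $[L+3,L+4]$, and let $\rho^h\to\rho$ be a
recovery sequence for~\eqref{eq:conj}. For small $h$ we have $\rho^h\in\P_2^\F$. Lower
semicontinuity of $\F$, together with $\D^h\ge0$, gives $\D^h(\rho^h|\init\rho)\to0$. It remains to
deal with the mass of $\rho^h$ outside $U_1$.

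For a coupling $q$ with marginals $\mu,\nu\in\P_2^\F$, put
\[
\D^h[q]:=\H(q|R^h)-\tfrac12\F(\mu)-\tfrac12\F(\nu)-\frac1{4h}W_2^2(\mu,\nu)\ \ge\ \D^h(\nu|\mu)\ \ge\ 0.
\]
By~\eqref{eq:rev} there are $q^h\in\Gamma(\init\rho,\rho^h)$ with $\D^h[q^h]\to0$. Let
$\alpha:=\rho^h(U_1)$, which tends to $1$. Write $q^h=\alpha q_1+(1-\alpha)q_2$, where $q_1$ and $q_2$
are $q^h$ conditioned on $\{y\in U_1\}$ and on its complement; if $\alpha=1$ the second term is
omitted. These two measures are mutually singular, and their marginals lie in $\P_2^\F$. Since $\F$
is convex and $W_2^2$ is jointly convex,
\[
\D^h[q^h]\ge\alpha\D^h[q_1]+(1-\alpha)\D^h[q_2]+\alpha\log\alpha+(1-\alpha)\log(1-\alpha).
\]
Hence $\D^h[q_1]\to0$. Lemma~\ref{le:price}, applied to the marginals of $q_1$,
gives~\eqref{eq:besov}.

If $\Psi$ is constant near $\pm\infty$, then~\eqref{eq:besov} is the same as (C), so 3 implies 1.
Theorem~\ref{th:main} shows that 1 implies 2. Finally 2 implies 3, by $\D^h\ge0$ and the lower
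semicontinuity of $\F$.
\end{proof}

\section{Diffusion with drift and decay}\label{sec:decay}

\subsection{Microscopic model}

We use the model of~\cite[Sec.~4]{PRV}. Each particle carries a state $i$ in a finite set $I$.
Independently of its motion, it passes from state $i$ to state $j$ during a time step with
probability $r^h_{ij}$. We assume that the set of pairs with $r^h_{ij}>0$ does not depend on $h$, and
all sums below run over these pairs. Decay at rate $\lambda>0$ is the case $I=\{N,D\}$, with
$r^h_{NN}=e^{-\lambda h}$, $r^h_{ND}=1-e^{-\lambda h}$ and $r^h_{DD}=1$.

Let $\init\rho_i$ be the initial distribution of the particles in state $i$; states with
$\init\rho_i=0$ are left out of the sums over $i$. Let $\rho_{ij}$ be the final distribution of those
that went from $i$ to $j$, and put $\rho_i:=\sum_j\rho_{ij}$. Thus the total masses satisfy
$|\rho_i|=|\init\rho_i|$. The rate functional is
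\[
\J^h_I:=\sum_i\inf\sum_j\H(q_{ij}|r^h_{ij}\,\init\rho_i\eta^h),
\]
where the infimum is over measures $q_{ij}$ with second marginals $\rho_{ij}$ whose first marginals
add up, over $j$, to $\init\rho_i$. Extend $\J^h$, $\K^h$, $\D^h$ and $W_2^2$ by $1$-homogeneity to
pairs of measures of equal mass. The energy-dissipation functional of~\cite{PRV} can then be written
as
\[
\K^h_I:=\sum_i\K^h(\rho_i|\init\rho_i)
+\sum_{i,j}\bigl[\H(\rho_{ij}|\rho_i)-|\rho_{ij}|\log r^h_{ij}\bigr].
\]
Note that $\sum_j\H(\rho_{ij}|\rho_i)$ is always finite, and that it equals
$\sum_j\S(\rho_{ij})-\S(\rho_i)$ when $\S(\rho_i)$ is finite.

\subsection{From large deviations to the energy-dissipation functional}

\begin{theo}\label{th:decay}
Let $\Psi$ satisfy (A), (B) or (C), and let every $\init\rho_i$ have finite second moment and finite
free energy. If the same holds for every $\rho_i$, then $0\le\J^h_I-\K^h_I\to0$ as $h\to0$. Moreover,
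\[
\J^h_I-\sum_i\frac{W_2^2(\init\rho_i,\rho_i)}{4h}+\sum_{i,j}|\rho_{ij}|\log r^h_{ij}
\ \xrightarrow[h\to0]{M}\
\sum_i\Bigl[\tfrac12\F(\rho_i)-\tfrac12\F(\init\rho_i)+\sum_j\H(\rho_{ij}|\rho_i)\Bigr],
\]
where the weak topology is narrow convergence of each $\rho_{ij}$ together with $W_2$-convergence of
each $\rho_i$.
\end{theo}

\begin{proof}
We first repeat the splitting of the rate functional from~\cite{PRV}. With $q_i:=\sum_jq_{ij}$,
\[
\sum_j\H(q_{ij}|r^h_{ij}\,\init\rho_i\eta^h)
=\H(q_i|\init\rho_i\eta^h)+\sum_j\bigl[\H(q_{ij}|q_i)-|\rho_{ij}|\log r^h_{ij}\bigr].
\]
Projecting on the second variable gives $\H(q_{ij}|q_i)\ge\H(\rho_{ij}|\rho_i)$. For any
$q_i\in\Gamma(\init\rho_i,\rho_i)$, equality is attained by
$q_{ij}=\frac{d\rho_{ij}}{d\rho_i}(y)\,q_i$. Therefore
\[
\J^h_I=\sum_i\J^h(\rho_i|\init\rho_i)
+\sum_{i,j}\bigl[\H(\rho_{ij}|\rho_i)-|\rho_{ij}|\log r^h_{ij}\bigr].
\]
So $\J^h_I-\K^h_I=\sum_i\D^h(\rho_i|\init\rho_i)$, and Theorem~\ref{th:main} gives the first
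statement. The functionals in the second statement thus lie above their pointwise limit. That limit
is lower semicontinuous, since $\F$ is so for $W_2$, and $\H$ is so jointly for narrow convergence.
This gives the lower bound, and constant sequences are recovery sequences.
\end{proof}

\section{Discussion}\label{sec:disc}

The free energy and the Wasserstein distance are the only quantities that occur in $\K^h$.
Theorem~\ref{th:main} shows that their finiteness is also all that is needed to recover $\K^h$ from
the particle system. In case (A) the upper bound uses only reversibility, the log-Harnack
inequality, continuity of the flow at time zero, and the semiconvexity and lower semicontinuity of
$\F$. The dimension plays no role in it.

The regularity of the potential is a different matter. A particle that covers a unit distance in time
$h$ resolves the potential down to lengths of order $h$. It passes about $1/h$ cells of this size,
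and by Lemma~\ref{le:price} it pays at least a multiple of the squared oscillation of $\Psi$ in each.
The exponent $1/2$ marks the point at which this cost competes with the free energy. Beyond that
point $\K^h$ is still defined, but it no longer describes the large deviations up to $o(1)$.

Some questions remain open. For $d\ge2$ we have shown that the H\"older exponent is optimal, but we
have no necessary and sufficient condition; particles can then move around a small rough region.
We have not treated the sum of a potential of type (A) and one of type (B). Finally, it would be
interesting to identify the limit of $\D^h$ for borderline potentials such as a step function.

\appendix
\section{Estimates on Gaussian averages}

We prove~\eqref{eq:M} and~\eqref{eq:comm}. Fix $r$ and $z$, write $\theta$ for the Gaussian measure
$\theta^r(w-z)\,dw$, and let $\|\cdot\|$ be the norm of $L^2(\theta)$. Then $K_{r,z}=\beta\theta$ with
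$\beta:=m/M_r(z)$. Since $\Psi$ is bounded,
\[
C^{-1}\le\beta\le C,\qquad|M_r(z)-m(z)|\le\|m-m(z)\|\le C\omega_r(z),\qquad
\|\beta-1\|\le C\omega_r(z).
\]
Together with $\nabla\log M_r(z)=\int\frac{w-z}{2r}(\beta-1)\,d\theta$, this gives~\eqref{eq:M}.

For~\eqref{eq:comm}, put $\phi_0:=\phi-\langle\phi\rangle_r(z)$. Differentiation under the integral
gives $\nabla\langle\phi\rangle_r(z)=\int\phi_0\frac{w-z}{2r}\beta\,d\theta$, and integration by parts
gives $\int\phi_0\frac{w-z}{2r}\,d\theta=\int\nabla\phi\,d\theta$. Hence
\begin{equation}\label{eq:app}
\nabla\langle\phi\rangle_r(z)-\langle\nabla\phi\rangle_r(z)
=\int\Bigl(\phi_0\,\frac{w-z}{2r}-\nabla\phi\Bigr)(\beta-1)\,d\theta.
\end{equation}
By the bounds on $\beta$ and the Gaussian Poincar\'e inequality,
\[
\|\phi_0\|^2\le C\operatorname{Var}_{K_{r,z}}\phi\le C\operatorname{Var}_\theta\phi
\le Cr\|\nabla\phi\|^2.
\]
Another integration by parts shows that
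\[
\int|w-z|^2\phi_0^2\,d\theta=2dr\,\|\phi_0\|^2+4r\int\phi_0\,(w-z)\cdot\nabla\phi\,d\theta.
\]
By Young's inequality the left-hand side is therefore at most
$4dr\|\phi_0\|^2+16r^2\|\nabla\phi\|^2\le Cr^2\|\nabla\phi\|^2$. The Cauchy--Schwarz inequality
in~\eqref{eq:app} and the bound $\|\nabla\phi\|^2\le C\langle|\nabla\phi|^2\rangle_r(z)$ now
give~\eqref{eq:comm}.

\end{document}
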